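# Flat free boundaries of $w\Delta w=h(\nabla w)$: analyticity and a sharp flatness threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farah proved that flat free boundaries of $w\Delta w=h(\nabla w)$ are $C^{1,\alpha}$ when an exponent $s$ determined by $h$ is less than $1$. We show that they are smooth for smooth data and analytic for analytic data, with estimates that stay bounded as $s\to1$. For constant $s$, flatness $c\sqrt{1-s}$ at a single scale suffices, and this order is optimal in dimensions $n\ge3$. In particular, regular Alt–Phillips free boundaries are analytic for every exponent in $(-2,2)$. We also identify the limit equation as $s\to1$, which in general is not the minimal surface equation.

## 1. Introduction

Let $n\ge2$, let $f$ be a positive $C^2$ function on $\mathbb S^{n-1}$, and let $h\in C(\mathbb R^n)$. Following [F, Definition 1.2], a continuous $w\ge0$ in $B_1$ is a **solution** if:

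* $\Delta w=h(\nabla w)/w$ in $\Omega=\{w>0\}$ in the viscosity sense;
* at points of $\partial\Omega\cap B_1$, $w$ cannot be touched from below by $f(\nabla d)d+\lambda d^{1+\mu}$, nor from above by $f(\nabla d)d-\lambda d^{1+\mu}$, for any $\lambda>0$ and $\mu\in(0,1)$.

Here $d$ is the distance to a $C^3$ hypersurface through the point on one side of it, and is zero on the other side. We call $w$ **classical** if $\Omega$ has smooth boundary, $w$ is smooth up to it and solves the equation, and $\nabla w=f(\nu)\nu$ there, where $\nu$ is the inner normal. Expanding along the normal shows that classical solutions are solutions.

We normalize $f(e_n)=1$. We assume that $h$ and $f$ are smooth in $B_{r_0}(e_n)$ and that $h=0$ on $S=\{f(\nu)\nu\}\cap B_{r_0}(e_n)$. Finally, for some $\kappa\in(0,1]$, we assume
$$s(p):=\frac{\nabla h(p)\cdot p}{|p|^2}\le1-\kappa\quad\text{on }S .$$
Set
$$\Theta=\sup_S|\nabla_Ss|,\qquad \varepsilon_*=\min\{\kappa^{1/2},\ \kappa^2/\Theta\},$$
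so that $\varepsilon_*=\kappa^{1/2}$ if $s$ is constant. No sign or growth condition on $h$ is imposed.

Constants $c,C$ are *universal*: they depend on $n$, $r_0$ and bounds for finitely many derivatives of $h,f$, **but not on $\kappa$**. Constants $C_k$ may also depend on $k$ and on further derivatives.

The model case is the Alt–Phillips energy $\int|\nabla v|^2+v^\gamma\chi_{\{v>0\}}$, $\gamma\in(-2,2)$. For it,
$$w=\tfrac{2}{2-\gamma}\,v^{(2-\gamma)/2},\qquad f\equiv1,\qquad h(p)=\tfrac s2(|p|^2-1),\qquad s=-\tfrac{2\gamma}{2-\gamma}.\tag{1.1}$$

### Previous results

* For general $h$, flatness implies $C^{1,\alpha}$ regularity. This is due to De Silva–Savin [DS1] for the sign of $h$ corresponding to $\gamma>0$, and to Farah [F, Theorem 1.7] for the opposite sign. The model with $\gamma<0$ was treated in [DS2].
* For the model, regular free boundaries are $C^\infty$, by Restrepo–Ros-Oton [RR] for $\gamma>0$, Carducci–Tortone [CT] for all $\gamma$, and independently Chen–Lan–Wu [CLW] for $\gamma<0$. Related semilinear and fully nonlinear problems are treated in [AKS, Z].
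* Analyticity is known for $\gamma=0,1$ (Kinderlehrer–Nirenberg [KN]) and for $\gamma\in(1,2)$ (Fotouhi–Koch [FK]). I know of no proof for other exponents.
* For the model, De Silva–Savin [DS3] proved $C^{1,\alpha}$ estimates uniform as $\gamma\to-2$, assuming flatness at *all points and scales*. In the study of this limit in [CT], uniform $C^{2,\alpha}$ regularity is a hypothesis.

### New results

**Theorem 1.** *Let $w$ be a solution with*
$$(x_n-\varepsilon)_+\le w\le(x_n+\varepsilon)_+\quad\text{in }B_1.\tag{1.2}$$
*Assume one of the following:*

1. *$\varepsilon\le c\,\varepsilon_*$;*
2. *$\varepsilon\le c$, $w$ is classical, and $|\nabla w-e_n|\le c$ in $\Omega$.*

*Then $\Omega\cap B_{1/2}=\{x_n>\phi(x')\}\cap B_{1/2}$, and for every $k$*
$$\|\phi\|_{C^k(B'_{1/2})}+\|w-x_n\|_{C^k(\overline\Omega\cap B_{1/2})}\le C_k\,\varepsilon .$$
*If $h$ and $f$ are analytic, then $\phi$ is analytic and $|D^k\phi|\le\varepsilon\,C^{k+1}k!$. In this statement the constants also depend on the radius and bound of holomorphic extensions of $h,f$, but still not on $\kappa$.*

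**Theorem 2 (sharpness).** *Let $n\ge3$, $f\equiv1$ and $h=\frac s2(|p|^2-1)$, with $s<1$ close to $1$. There is a solution satisfying (1.2) with $\varepsilon\le C\sqrt{1-s}$ whose free boundary is singular at $0$.*

**Corollary 3.** *Let $v$ be a local minimizer of the Alt–Phillips energy in $B_1$.*

*(a) For every $\gamma\in(-2,2)$, the regular part of its free boundary is analytic.*

*(b) Let $\gamma<0$ and $0\in\partial\Omega$. Suppose that in every ball in $B_1$ centered on $\partial\Omega$, $w$ satisfies (1.2) after rescaling and rotation, with $\varepsilon\le c(n)$. Then, after a rotation, the estimates of Theorem 1 hold in $B_{1/8}$ with constants independent of $\gamma$. The mean curvature of $\partial\Omega$ has $C^k$ norm at most $C(n,k)(2+\gamma)\varepsilon$ there.*

Write $\mathrm{II}=D\nu$ for the second fundamental form of $\partial\Omega$, and $X=(\nabla_{\mathbb S^{n-1}}\log f)(\nu)$.

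**Theorem 4 (the limit $s\to1$).** *In Theorem 1,*
$$\|\operatorname{tr}\mathrm{II}+\mathrm{II}(X,X)\|_{C^k(\partial\Omega\cap B_{1/2})}\le C_k\,\varepsilon\,\|1-s\|_{C^k(S)} .$$
*Hence, if the data converge smoothly and $s\to1$, these free boundaries subconverge smoothly to a solution of $\operatorname{tr}\mathrm{II}+\mathrm{II}(X,X)=0$. For $n\ge3$ the limit can have nonzero mean curvature.*

The last assertion shows that [F, Theorem 1.8], which states that the limit is a minimal surface, needs correcting when $f$ is not constant.

Higher regularity requires smoother data than the $h\in C^1$, $f\in C^2$ of [F]. I do not know whether the term $\kappa^2/\Theta$ is needed when $s$ is not constant. No result of [F] is used below.

The main new ingredient is the two-point estimate of §3. It replaces the barrier proof of the Harnack inequality, which degenerates as $s\to1$. We also use the hodograph transform [KN] in a multivalued form (compare [Z]), the Ishii–Lions method [IL], De Silva's compactness scheme [D], and Simon's scaling argument [Si]. Analyticity comes from Angenent's parameter trick [An]; the implicit function theorem is also the method of [FK].

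## 2. The hodograph transform

Write points as $(y,t)\in\mathbb R^{n-1}\times[0,\infty)$. Let $\nabla'=\nabla_y$ and $Q_r=\{|y|<r,\ 0\le t<r\}$. Assume (1.2) with $\varepsilon$ small, and define on $Q_{2/3}$
$$u^+(y,t)=\max\{x_n-t:\ w(y,x_n)\le t\},$$
$$u^-(y,t)=\min\{x_n-t:\ (y,x_n)\in\overline\Omega,\ w(y,x_n)\ge t\}.$$
Then $u^+$ is upper semicontinuous, $u^-$ is lower semicontinuous, and $-\varepsilon\le u^-\le u^+\le\varepsilon$.

Suppose smooth functions satisfy $w(y,t+u(y,t))=t$, and put $q=\nabla u$. Then $\nabla w=p:=(-q',1)/(1+q_n)$, and
$$-\frac{1+q_n}{|p|^2}\Big(\Delta w-\frac{h(\nabla w)}w\Big)=N(u):=a(\nabla u):D^2u-\frac{H(\nabla u)}t,$$
where
$$a(q)=\frac1{|p|^2}\begin{pmatrix}I&p'\\p'^T&|p|^2\end{pmatrix},\qquad H(q)=-\frac{(1+q_n)h(p)}{|p|^2}.$$
We only consider $q$ in a small universal ball. There $a$ is uniformly elliptic and $a^{nn}=1$. The condition $p\in S$ reads $G(q)=0$, where
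$$G(q)=q_n+g(q'),\qquad g(q')=1-\frac{\sqrt{1+|q'|^2}}{f(p/|p|)} .$$
Thus $H=\sigma G$ with $\sigma$ smooth. Differentiating in $q_n$ gives $\sigma=s(p)$ on $\{G=0\}$. In the variables $(q',G)$ we therefore have
$$\sigma\le1-\kappa+C|G|,\qquad\partial_GH\le1-\kappa+C|G|,\qquad|\partial_{q'}H|\le C(\Theta|G|+G^2).\tag{2.1}$$

This structure is preserved by translations in $y$, by the dilations $u(r\,\cdot)/r$, and by subtracting affine functions $l$ of small slope with $G(\nabla l)=0$. It is also preserved by the shear $u(y+t\nabla g(0),t)$, which arranges $\nabla g(0)=0$. Statements about $u^+$ have mirror images for $u^-$, since $-u^-$ satisfies conditions of the same form.

**Interior estimate.** Savin's theorem [Sa] concerns elliptic equations that have $0$ as a solution and are $C^2$ and uniformly elliptic near the zero jet. It states that viscosity solutions with small supremum are $C^{2,\alpha}$, with small norm, in the interior. Apply it to $w$ minus an affine solution, and then use Schauder estimates. This gives:

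**(I)** If $|u^\pm-l|\le\delta\le ct$ in $B_{t/2}(y,t)$, with $l$ as above, then $u^+=u^-=:u$ is smooth in $B_{ct}(y,t)$, and $|D^k(u-l)|\le C_k\delta t^{-k}$ there.

Call $\varphi\in C^2$ **admissible** if $G(\nabla\varphi)=0$ on $\{t=0\}$. Then $N(\varphi)$ extends continuously to $t=0$.

**Lemma 5.** *Suppose $u^+-\varphi$ has a local maximum at a point where $\nabla\varphi$ is small. If the point lies on $\{t=0\}$, assume that $\varphi$ is smooth and admissible. Then $N(\varphi)\ge0$ at that point.*

*Proof.* Add a constant so that $\varphi$ touches $u^+$. Since $x_n-w(x)\le u^+(x',w(x))$, the inverse of $t\mapsto t+\varphi(x',t)$ touches $w$ from below. This settles the case $t>0$.

At a point $(y_0,0)$, first make the maximum strict. To do so, set $\tilde\varphi=\varphi+|y-y_0|^4+Mt^4$ with $M$ large, and replace $\varphi$ by the admissible function $\tilde\varphi-tG(\nabla\tilde\varphi(y,0))$. This does not change the 2-jet.

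Let $\mu=1-\kappa/4$ and $\varphi_\lambda=\varphi-\lambda t^{1+\mu}$. As $\lambda\downarrow0$, the function $u^+-\varphi_\lambda$ has local maxima tending to $(y_0,0)$.

These maxima have $t>0$. Indeed, by admissibility the inverse of $t+\varphi$ is $f(\nabla d)d+O(d^2)$, where $d$ is the distance to the graph of $\varphi(\cdot,0)$. So the inverse of $t+\varphi_\lambda$ is locally at least $f(\nabla d)d+c\lambda d^{1+\mu}$. No vertical translate of it can touch $w$ from below at a free boundary point.

Hence, at these maxima,
$$0\le N(\varphi_\lambda)=N(\varphi)+o(1)-\lambda(1+\mu)t^{\mu-1}\big(\mu-\sigma(\nabla\varphi_\lambda)\big)\le N(\varphi)+o(1).\qquad\square$$

## 3. A two-point estimate

In this section $\nabla g(0)=0$ and $|u^\pm|\le\varepsilon$ in $Q_{10}$. After shrinking the ball of gradients, one of two cases holds.

* **Case I:** $\sigma\ge4/5$ throughout.
* **Case II:** $\sigma\le5/6$ throughout. In this case we may, and do, take $\kappa=1/6$.

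**Proposition 6.** *For each small $\eta>0$, if $\varepsilon\le c(\eta)\varepsilon_*$, then*
$$u^+(y,t)-u^-(z,t)\le C\varepsilon\big(\eta+|y-z|^{1/2}+t^2\big)\qquad\text{for }(y,t),(z,t)\in Q_{1/2}.$$

The proof needs two lemmas. In both, $R\le1/4$ is a scale with $\varepsilon\le cR$, and
$$K=\varepsilon/R^2,\qquad t_\kappa=\min\{R,\,c\kappa^2/K\},\qquad\vartheta=\min\{1,t/R\},\qquad E=(\varepsilon/R)\,\vartheta^{3/4}.$$
We take $\varepsilon/R$ small enough that $t_\kappa=R$ in Case II.

### Gradient bounds at contact points

Given $|y_1|\le8$, $t_1\in[0,R]$ and $p\in\mathbb R^{n-1}$ with $|p|\le3\varepsilon/R$, set
$$\zeta=y-y_1-(t-t_1)\nabla g(p),\qquad J(\zeta)=g(p+14K\zeta)-g(p)-14K\nabla g(p)\cdot\zeta,$$
$$V=p\cdot y-tg(p)+7K|\zeta|^2-tJ(\zeta),\qquad m(t)=\max_{|\zeta|\le R}(u^+-V)(\cdot,t).$$

**Lemma 7.** *(a) The function $m+CKt^2/\kappa$ is nondecreasing on $[0,t_\kappa]$.*

*(b) In Case I, $m-C\varepsilon(t/R)^{7/4}$ is nonincreasing on $[0,R]$.*

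*(c) Let $0<t_1<R$. Suppose $u^+-\varphi$ is maximal at $(y_1,t_1)$ relative to $\{|y-y_1|\le\frac32R,\ t\text{ near }t_1\}$. Suppose also that $D_y^2\varphi\le2K$ on this set, and that $q=\nabla\varphi(y_1,t_1)$ has $|q'|\le3\varepsilon/R$. Then*
$$G(q)\ge-CKt_1/\kappa\ \text{ if }t_1<t_\kappa,\qquad G(q)\le CE(t_1)\ \text{ in Case I}.$$

*Proof.* Direct differentiation shows that $V$ is admissible. On $\{|\zeta|\le R,\ t\le2R\}$, the smallness of $KR$ gives
$$|tJ|\le K|\zeta|^2,\qquad D_y^2V\ge12K,\qquad|D^2V|\le CK,\qquad|G(\nabla V)|\le CKt .$$
At a fixed height, the values of $V$ on $|\zeta|=R$ exceed its value at $\zeta=0$ by at least $3\varepsilon$. So $m(t)$ is attained only where $|\zeta|<R$. Moreover, $m$ is upper semicontinuous, with oscillation at most $C\varepsilon$ on $[0,2R]$.

Suppose $m-\pi$ has a local maximum, where $\pi(t)$ is smooth, $\pi'$ is small, and $\pi'(0)=0$ if the maximum is at $0$. Lemma 5 applied to $V+\pi$, together with (2.1), gives
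$$0\le CK+\pi''-\sigma\pi'/t,\qquad\text{where }\sigma\le1-\kappa+C(Kt+|\pi'|).\tag{3.1}$$

For $\pi=-C_1Kt^2/\kappa$ with $C_1$ large, (3.1) fails on $[0,t_\kappa)$, provided the constant in $t_\kappa$ is small. So for each $t\le t_\kappa$, the maximum of $m-\pi$ on $[0,t]$ is at $t$. This proves (a).

In Case I, (3.1) fails on $(0,2R)$ for $\pi=C_1\varepsilon(t/R)^{7/4}$, because $\sigma-\frac34\ge\frac1{20}$. For $t\le R$ and $C_1$ large, the oscillation bound prevents the maximum of $m-\pi$ on $[t,2R]$ from being at $2R$. So it is at $t$, which proves (b).

For (c), take $p=q'$. Then $\varphi-V$ is uniformly concave in $y$, and its gradient at $(y_1,t_1)$ is $(0,G(q))$. Hence
$$m(t)\le m(t_1)+G(q)(t-t_1)+O(|t-t_1|^2).$$
Use (a) for $t>t_1$ and (b) for $t<t_1$. $\square$

### The inequality at a two-point maximum

Fix $|y_0|\le4$. Put $\ell(y)=\varepsilon|y-y_0|^2$ and $\xi=y-z$. Given functions $\omega(\xi)$ and $P(t)$, define
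$$\Gamma(y,\xi)=g(\nabla\omega(\xi)+\nabla\ell(y))-g(\nabla\omega(\xi)),$$
$$\Phi=\omega(\xi)+\ell(y)+\varepsilon t^2-t\,\Gamma(y,\xi)-P(t),\qquad W=u^+(y,t)-u^-(z,t)-\Phi .$$
The term $t\Gamma$ makes the localization $\ell$ compatible with the nonlinear boundary condition.

**Lemma 8.** *Let $|\bar y-y_0|\le2$, $|\bar\xi|\le1$ and $\bar t\le2$. Suppose $W$ is maximal at $(\bar y,\bar z,\bar t)$ relative to $\{|y-\bar y|,|z-\bar z|\le2R,\ t\text{ near }\bar t\}$. Assume:*

* *$|D^i\omega|\le AR^{2-i}$ on $B_{4R}(\bar\xi)$ for $i=1,2,3$, where $A\le K/4$;*
* *$P$ is $C^2$ for $t>0$, $P(0)=0$, $0\le P'\le E$, and $P(t)/t^2\to\infty$ as $t\to0$.*

*Then $\bar t>0$. Moreover, for every $e\in\mathbb R^{n-1}$ with $|e|\le1$, at the maximum point,*
$$P''-(1-\kappa)\frac{P'}t\le c_0D^2\omega(e,e)+CA\frac\varepsilon R|e|^2+C\mathcal E,\tag{3.2}$$
*where $c_0>0$ is universal and*
$$\mathcal E=\varepsilon+\frac{\Theta\varepsilon K}\kappa+\Big(\frac\varepsilon R\Big)^3\vartheta^{1/2}+\frac\varepsilon R\vartheta^{1/2}\frac{P'}t+KP'^2 .$$

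*Proof.* Write $\Gamma=\int_0^1\nabla g(\nabla\omega+\theta\nabla\ell)\,d\theta\cdot\nabla\ell$. In the variables $(y,\xi)$ this gives
$$|\Gamma|+|\Gamma_y|+|\Gamma_{yy}|\le C\varepsilon^2/R,\qquad|\Gamma_\xi|+|\Gamma_{y\xi}|\le C\varepsilon A,\qquad|\Gamma_{\xi\xi}|\le CA\varepsilon/R.\tag{3.3}$$
In particular, $|\nabla_y\Phi|,|\nabla_z\Phi|\le2\varepsilon/R$, and the Hessian of $\Phi$ in $(y,z)$ has norm at most $K$.

*Step 1: $\bar t>0$.* Suppose $\bar t=0$. Let $p_2=\nabla\omega(\bar\xi)$ and $p_1=p_2+\nabla\ell(\bar y)$. By Lemma 7(a) and its mirror image, for each small $t$ there are $y,z$ in the given neighborhood with
$$u^+(y,t)\ge u^+(\bar y,0)+p_1\cdot(y-\bar y)-tg(p_1)+3K|y-\bar y|^2-O(t^2),$$
$$u^-(z,t)\le u^-(\bar z,0)+p_2\cdot(z-\bar z)-tg(p_2)-3K|z-\bar z|^2+O(t^2).$$
Since $\Gamma(\bar y,\bar\xi)=g(p_1)-g(p_2)$, Taylor expansion of $\Phi+P$ gives
$$W(y,z,t)\ge W(\bar y,\bar z,0)+P(t)-O(t^2).$$
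This contradicts maximality.

*Step 2: gradients.* Make the maximum strict by adding a tiny quartic term to $\Phi$. Then maximize
$$u^+(y,t)-u^-(z,\tau)-\Phi(y,z,t)-j(t-\tau)^2 .$$
The maximum points tend to $(\bar y,\bar z,\bar t,\bar t)$ as $j\to\infty$. We omit errors that vanish in this limit.

Let $q_1,q_2$ be the gradients of the resulting test functions for $u^+,u^-$, and let $G_i=G(q_i)$. Then
$$q_1'=\nabla\omega+\nabla\ell-t(\Gamma_y+\Gamma_\xi),\qquad q_2'=\nabla\omega-t\Gamma_\xi,\qquad q_{1n}-q_{2n}=2\varepsilon t-\Gamma-P'.$$
By (3.3) and the definition of $\Gamma$,
$$|q_1'-q_2'|\le C\varepsilon,\qquad|q_1-q_2|\le C(\varepsilon+P'),\qquad|G_1-G_2+P'|\le C\varepsilon t.\tag{3.4}$$
We claim that
$$|G_i|\le CE\qquad\text{and}\qquad|G_i|\le CKt/\kappa.\tag{3.5}$$

* If $\bar t\ge R$, both bounds follow from (I).
* If $\bar t<t_\kappa$, Lemma 7(c) gives $G_1\ge-CKt/\kappa$ and $G_2\le CKt/\kappa$. Since $G_1\le G_2+C\varepsilon t$, the second bound follows. In Case II it implies the first, and $t_\kappa=R$.
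* In Case I with $\bar t<R$, Lemma 7(c) gives $G_1\le CE$ and $G_2\ge-CE$. Since $G_2\le G_1+CE$, the first bound follows. If $\bar t\ge t_\kappa$, it implies the second, because $E/(Kt)=(R/t)^{1/4}\le C/\kappa$.

In particular, $q_1,q_2$ are small. The theorem on sums [CIL, Theorem 3.2] gives matrices $M_1,M_2$ with
$$0\le a(q_1):M_1-a(q_2):M_2-\frac{H(q_1)-H(q_2)}t.\tag{3.6}$$
Here $\operatorname{diag}(M_1,-M_2)$ is bounded above by the Hessian of $\Phi+j(t-\tau)^2$, up to an arbitrarily small error. By (2.1), (3.4) and (3.5),
$$-\frac{H(q_1)-H(q_2)}t\le(1-\kappa+CE)\frac{P'}t+C\varepsilon\Big(1+\frac{\Theta K}\kappa+\frac{E^2}t\Big)\le(1-\kappa)\frac{P'}t+C\mathcal E.\tag{3.7}$$

*Step 3: second derivatives.* Since $a^{nn}=1$, for $c_0$ small we can write
$$a(q)=v_n\otimes v_n+\sum_{i<n}v_i\otimes v_i+\tfrac{c_0}4\,e\otimes e,\qquad v_n=a(q)e_n .$$
The vectors $v_i(q)$, $i<n$, are horizontal and Lipschitz in $q$: take the columns of the square root of the remaining positive definite horizontal block.

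Test the matrix inequality on the pairs $(v_i(q_1),v_i(q_2))$ for $i\le n$, and on $\frac{\sqrt{c_0}}2(e,-e)$. In each pair the two vertical components agree, so $j(t-\tau)^2$ contributes nothing. By (3.3),
$$a(q_1):M_1-a(q_2):M_2\le-P''+C\varepsilon+CA\big(\varepsilon^2+|q_1-q_2|^2\big)+c_0D^2\omega(e,e)+CA\frac\varepsilon R|e|^2 .$$
Now use $A\varepsilon\le1$ and (3.4), and combine with (3.6) and (3.7). $\square$

We apply the lemma with $P=P_0+\lambda t^{1+\mu}$, where $\mu=1-\kappa/4$ and $\lambda\downarrow0$ with everything else fixed. The added term contributes
$$\lambda(1+\mu)t^{\mu-1}\big[\tfrac34\kappa-C(\varepsilon/R)\vartheta^{1/2}\big]+o(1)$$
to the left side of (3.2) minus its right side. The bracket is positive for small $t$, so this is at least $-o(1)$, uniformly in $t$. Thus (3.2) holds with $P_0$ in place of $P$, up to $o(1)$.

### Proof of Proposition 6

*Step 1: nearby points.* Put $\rho=\eta\sqrt\kappa$, $\delta=\eta\rho$ and $\tau=t/\rho$. Take
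$$\omega=\varepsilon|\xi|^2/\delta^2,\qquad P_0=\eta\varepsilon(\tau^2+\tau^{5/2}).$$
Maximize $W$ over $|y-y_0|\le3$, $|\xi|\le3\delta$, $0\le t\le\rho$. On this set $|t\Gamma|+P\le4\eta\varepsilon$. At $t=\rho$, estimate (I) gives $W\le C_1\eta\varepsilon$.

Suppose the maximum exceeds $C_1\eta\varepsilon$. Then $\bar t<\rho$, $|\bar\xi|<2\delta$ and $|\bar y-y_0|<2$. Lemma 8 applies with $R=\delta/24$, $A=K/4$ and $e=0$. We have
$$P_0''-(1-\kappa)\frac{P_0'}t\ge\frac{\eta\varepsilon}{\rho^2}\big(2\kappa+\tau^{1/2}\big)=\frac\varepsilon\eta\Big(2+\frac{\tau^{1/2}}\kappa\Big).$$
On the other hand,
$$\varepsilon/R\le C(\eta)\varepsilon/\sqrt\kappa,\qquad K+P_0'/t\le C(\eta)\varepsilon/\kappa,\qquad\vartheta\le C(\eta)\tau .$$
By the definition of $\varepsilon_*$, these give
$$\mathcal E\le\varepsilon+C(\eta)\frac\varepsilon{\varepsilon_*}\,\varepsilon\Big(1+\frac{\tau^{1/2}}\kappa\Big).$$
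This contradicts (3.2) if $\eta$ is small and $\varepsilon\le c(\eta)\varepsilon_*$.

Hence $W\le C_1\eta\varepsilon$. Evaluate this at $y=y_0$, and use (I) for $t\ge\rho$. We obtain
$$u^+(y,t)-u^-(z,t)\le C\eta\varepsilon\qquad\text{for }|y|\le4,\ |y-z|\le\eta\delta,\ t\le3.\tag{3.8}$$

*Step 2: distant points.* Let $|y_0|\le1$, $\omega=M\varepsilon|\xi|^{1/2}$ and $P_0=0$, with $M$ large and universal. Maximize $W$ over $|y-y_0|\le3$, $\eta\delta/2\le|\xi|\le1$, $0\le t\le3$. On this set $|t\Gamma|+P\le\eta\varepsilon$. By (3.8), $W\le C_2\eta\varepsilon$ where $|\xi|\le\eta\delta$.

Suppose the maximum is larger. Then $r=|\bar\xi|>\eta^3\sqrt\kappa$ and $Mr^{1/2}+|\bar y-y_0|^2+\bar t^2\le3$. Lemma 8 applies with $R=c_1r$, $A=Cc_1^{-1}M\varepsilon r^{-3/2}$ and $e=\bar\xi/r$, where $c_1$ is small and independent of $M$.

We have $D^2\omega(e,e)=-\frac14M\varepsilon r^{-3/2}$, which absorbs $CA\varepsilon/R$. Multiplying (3.2) by $r^{3/2}/\varepsilon$ gives
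$$cM\le C\Big(1+\frac{\Theta\varepsilon}{\kappa r^{1/2}}+\frac{\varepsilon^2}{r^{3/2}}\Big)\le2C .$$
This is false for $M$ large. So $W\le C_2\eta\varepsilon$. Evaluating at $y=y_0$ and recalling (3.8) finishes the proof. $\square$

## 4. Linear theory, uniform up to $s=1$

Define
$$T\varphi=\frac{\varphi(y,t)-\varphi(y,0)}t=\int_0^1\varphi_t(y,\theta t)\,d\theta .$$
This operator is bounded from $C^{1,\alpha}$ to $C^\alpha$. Consider
$$Lu=a:D^2u-s\,T(u_t),$$
where $a$ is constant and uniformly elliptic, $a^{nn}=1$, and $s\in[-C,1]$ is constant. Constants in this section may depend on $\alpha\in(0,1)$.

For $L$, "admissible" means $u\in C^2$ and $u_t=0$ on $\{t=0\}$. For such $u$,
$$Lu=\sum_{i,j<n}a^{ij}u_{ij}+(1-s)u_{tt}\quad\text{on }\{t=0\}.$$
Thus $Lu\le0$ at every local maximum, including those on the boundary. Also $L|y|^2\ge c>0$. All cutoff functions below are even in $t$.

Fix a smooth $b$ with $0\le b\le1$, $b=0$ on $Q_1$, and $b=1$ outside $Q_2$.

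**Lemma 9.** *In the half-space,*
$$\|u\|_{2,\alpha}\le C\big(\|Lu\|_\alpha+\|u_t(\cdot,0)\|_{1,\alpha}+\|u\|_\infty\big).\tag{4.1}$$
*For $M\ge1$, the map $u\mapsto((L-Mb)u,\,u_t(\cdot,0))$ is an isomorphism $C^{2,\alpha}\to C^\alpha\times C^{1,\alpha}$. For $M=1$ its inverse is universally bounded.*

*Proof. A Liouville theorem.* We first show that an admissible $u$ with $Lu=0$ and growth of order at most $2+\alpha$ is a quadratic polynomial.

Mollify $u$ in $y$. For a cutoff $\chi$, $i<n$, and $C$ large, Bernstein's computation gives $L(\chi^2u_i^2+Cu^2)\ge0$. The maximum principle and scaling yield
$$\sup_{Q_{r/2}}|\nabla'u|\le Cr^{-1}\sup_{Q_r}|u|.$$
Applying this three times gives $D_y^3u=0$, and this persists when the mollification is removed.

So $u$ is a polynomial of degree at most two in $y$. Its coefficients $\psi(t)$ satisfy $\psi'=O(t)$ at $0$. The quadratic coefficients solve $\psi''=s\psi'/t$, so $\psi'$ is a multiple of $t^s$. If $s<1$, the condition at $0$ forces $\psi'=0$. If $s=1$, the growth bound does. The same argument then applies to the linear coefficients.

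The remaining coefficient solves $\psi''-s\psi'/t=\text{const}$. Thus $\psi'$ is a combination of $t$ and $t^s$, or of $t$ and $t\log t$ if $s=1$. Since $\psi'=O(t)$, it is a multiple of $t$.

*Proof of (4.1).* By extension of the boundary datum and interpolation, it suffices to show $[D^2u]_\alpha\le C[Lu]_\alpha$ for admissible $u$.

Suppose this fails. After translation and scaling, there are $L_j,u_j$ with $[D^2u_j]_\alpha=1$ and $[L_ju_j]_\alpha\to0$, such that $D^2u_j$ oscillates by at least $1/2$ within distance $1$ of a point $(0,d_j)$. Subtract the second-order Taylor polynomial of $u_j$ at $0$. This polynomial is admissible, and $L_j$ maps it to the constant $L_ju_j(0)$.

If $d_j$ stays bounded, a subsequential limit contradicts the Liouville theorem. If $d_j\to\infty$, then $|\nabla(\partial_tu_j/t)|\le Cd_j^{\alpha-1}$ on $B_{d_j/2}(0,d_j)$. Recenter at $(0,d_j)$ and subtract the Taylor polynomial there. The limit solves $a:D^2u=0$ in $\mathbb R^n$, has growth $2+\alpha$, and is not quadratic. This is impossible.

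*Solvability.* Let $\chi$ be a cutoff equal to $1$ on $Q_2$. For suitable constants, $\psi=C_2-C_1\chi|y|^2$ is positive and satisfies $(L-\tilde b)\psi\le-1$ whenever $\tilde b\ge b$. A small multiple of $(1+|y|^2+t^2)^{1/2}$ handles infinity. We obtain the maximum principle for $L-\tilde b$, and
$$\|u\|_\infty\le C\|(L-\tilde b)u\|_\infty$$
for bounded admissible $u$. This bound and (4.1) hold along the segment from $L-Mb$ to $\Delta-1$. The Neumann problem for $\Delta-1$ is solvable, so the method of continuity applies. $\square$

**Lemma 10.** *Assume $\nabla g(0)=0$. Let $u\in C^{2,\alpha}_{\rm loc}(Q_1)$ be admissible for $N$, with $N(u)=0$ and $|\nabla u|\le c$. Then*
$$\|u\|_{C^{2,\alpha}(Q_{1/2})}\le C\|u\|_{L^\infty(Q_1)}.$$
*The same holds for admissible solutions of $Lu=0$, without smallness.*

*Proof.* Let $L$ have coefficients $a(0),\sigma(0)$, and put $\delta=\|\nabla u\|_\infty$. Then $u_t=-g(\nabla'u)$ on $\{t=0\}$, and
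$$Lu=(a(0)-a(\nabla u)):D^2u+(\sigma(\nabla u)-\sigma(0))\,Tu_t+\sigma(\nabla u)\,T[g(\nabla'u)].$$
Interpolation gives $\|\nabla u\|_\alpha\|D^2u\|_\infty\le C\delta\|u\|_{2,\alpha}$. So the first two terms on the right of (4.1) are locally bounded by $C\delta\|u\|_{2,\alpha}$. For a cutoff $\chi$, the commutator $[L,\chi]$ is bounded from $C^{1,\alpha}$ to $C^\alpha$. Therefore
$$\|u\|_{C^{2,\alpha}(Q_{1/4})}\le(C\delta+\delta')\|u\|_{C^{2,\alpha}(Q_{3/4})}+C(\delta')\|u\|_\infty\qquad\text{for all }\delta'>0 .$$
The rescaled inequality holds on all smaller boundary cylinders. Its analogue on interior balls follows from classical Schauder estimates. The standard covering and absorption argument [Si] concludes. The linear case follows by multiplying $u$ by a small constant. $\square$

Call a continuous $v$ a **subsolution** of $L$ if $L\varphi\ge0$ at every local maximum of $v-\varphi$, boundary points included, for all smooth admissible $\varphi$. Define supersolutions symmetrically. By even reflection and mollification, admissible $C^2$ test functions may also be used.

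**Lemma 11.** *Let $v_1,v_2\in C(\overline{Q_4})$ be a subsolution and a supersolution in $Q_4$, with $|v_1-v_2|\le\delta$. There is an admissible $U$ on $Q_{1/2}$ with*
$$LU=0,\qquad|U-v_1|\le2\delta,\qquad\|U\|_{2,\alpha}\le C\|v_1\|_\infty .$$

*Proof.* Fix $\eta>0$. Choose $\tilde v$ smooth, compactly supported and even in $t$, with $|\tilde v-v_1|\le\eta$ on $Q_4$ and $|\tilde v|\le\|v_1\|_\infty$. By Lemma 9, there is an admissible solution of
$$LU=Mb\,(U-\tilde v)$$
in the half-space. The maximum principle gives $|U|\le\|v_1\|_\infty$.

Let $\chi$ be a cutoff equal to $1$ on $Q_3$ and $0$ outside $Q_4$. Outside $Q_3$, compare $\pm(U-\tilde v)$ with $2\|v_1\|_\infty\chi+C(\tilde v,v_1)/M$. For large $M$ this gives $|U-\tilde v|\le\eta$ outside $Q_4$.

If $v_1-U+\eta|y|^2$ has a maximum at a point of $Q_4$, then $LU>0$ there, and so $U>\tilde v$ there. Whether or not this happens, we get $v_1-U\le C\eta$. Similarly $U-v_2\le\delta+C\eta$. Since $LU=0$ in $Q_1$, we may apply Lemma 10 and let $\eta\to0$. $\square$

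## 5. From flatness to $C^{2,1/2}$

**Lemma 12.** *For each small $r$ there is $c(r)>0$ with the following property. If $|u^\pm|\le\varepsilon\le c(r)\varepsilon_*$ in $Q_1$, there is an affine $l$ with*
$$G(\nabla l)=0,\qquad|\nabla l|\le C\varepsilon,\qquad|u^\pm-l|\le C\varepsilon r^2\ \text{ in }Q_r .$$

*Proof.* After a shear and a dilation we are in the setting of §3. Take a sequence of counterexamples with $\varepsilon_j/\varepsilon_{*,j}\to0$, where the coefficients and $\kappa$ may vary. We may assume that the coefficients converge in $C^3$ and that the same Case holds for all $j$.

We claim that whenever $(y_j,t_j)$ and $(z_j,\tau_j)$ have the same limit in $Q_{1/4}$,
$$\limsup_j\ \varepsilon_j^{-1}\big[u_j^+(y_j,t_j)-u_j^-(z_j,\tau_j)\big]\le0.\tag{5.1}$$
For interior limits this follows from (I). For a limit $(\bar y,0)$, use Lemma 7 with $p=0$, $y_1=\bar y$ and $R$ fixed. Put $t_j^*=0$ in Case I and $t_j^*=\max\{t_j,\tau_j\}$ in Case II. Part (b), respectively part (a), gives
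$$u_j^+(y_j,t_j)\le\max_{|y-\bar y|\le R}u_j^+(y,t_j^*)+o(\varepsilon_j),$$
together with the mirror bound for $u_j^-(z_j,\tau_j)$. By Proposition 6, the left side of (5.1) is at most $C(\eta+R^{1/2})$. Since $\eta$ and $R$ are arbitrary, the claim follows.

By (5.1) and the Arzelà–Ascoli argument, along a subsequence both $u_j^\pm/\varepsilon_j$ converge locally uniformly to one continuous function $v$, with $|v|\le1$.

Let $L$ have coefficients $\lim a_j(0)$ and $\lim\sigma_j(0)\le1$. If $\varphi$ is smooth and admissible for $L$, then
$$\varphi_j=\varepsilon_j\varphi-t\,G_j\big(\varepsilon_j\nabla\varphi(y,0)\big)$$
is admissible for $N_j$. Moreover, $\varphi_j/\varepsilon_j\to\varphi$ and $N_j(\varphi_j)/\varepsilon_j\to L\varphi$ locally uniformly. By Lemma 5, $v$ is a subsolution and a supersolution of $L$.

Lemma 11 with $\delta=0$ shows that $v$ is admissible and universally $C^2$ near $0$. Put $q'=\varepsilon_j\nabla'v(0)$. For large $j$, the function $l=\varepsilon_jv(0)+q'\cdot y-tg_j(q')$ satisfies the conclusion, a contradiction. $\square$

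**Proposition 13.** *Under hypothesis 1 of Theorem 1, $u^+=u^-=:u$ in $Q_{3/5}$. The function $u$ is admissible, belongs to $C^{2,1/2}_{\rm loc}(Q_{3/5})$, and satisfies $|\nabla u|\le C\varepsilon$.*

*Proof.* Fix a universal $r$ with $Cr^2\le r^{3/2}$, and iterate Lemma 12 at each boundary point. The slopes change by a summable sequence, with total size at most $C\varepsilon$. Together with (I), this gives $u^+=u^-$, $\|u\|_{C^{1,1/2}}\le C\varepsilon$, and $G(\nabla u)=0$ on $\{t=0\}$.

The rest of the proof is qualitative, so constants may now depend on $\kappa$. Fix $\max\{3/4,1-\kappa\}<\beta'<\beta<1$. Restart the iteration at a sufficiently small scale, with $Cr^2\le r^{1+\beta}$. This gives
$$u\in C^{1,\beta},\qquad|D^2u|\le Ct^{\beta-1},\qquad|G(\nabla u)|\le Ct^\beta .$$

Normalize at any given boundary point so that it is the origin, $u(0)=0$, $\nabla u(0)=0$ and $\nabla g(0)=0$. Let $L$ have coefficients $a(0)$ and $s=\sigma(0)$.

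For small $r$, the function $g(\nabla'u)$ has size $O(r^{2\beta})$ and $C^\beta$ seminorm $O(r^\beta)$ on $Q_{2r}$. Let $Y(y,t)$ be $t$ times the mollification at scale $t$ of its trace on $\{t=0\}$. In $Q_r$,
$$|Y|\le Cr^{1+2\beta},\qquad|D^2Y|\le Cr^\beta t^{\beta-1},\qquad|Y_t-g(\nabla'u)|\le Cr^\beta t^\beta .$$
Hence $(u+Y)_t=O(t^\beta)$. For $t>0$,
$$L(u+Y)=(a(0)-a(\nabla u)):D^2u+(\sigma(\nabla u)-s)\frac{G(\nabla u)}t+a(0):D^2Y-s\,\frac{Y_t-g(\nabla'u)}t ,$$
which is $O(r^\beta t^{\beta-1})$.

Now $Lt^{1+\beta'}=(1+\beta')(\beta'-s)t^{\beta'-1}$ and $\beta'>s$. So the functions
$$u+Y\pm Cr^{2\beta-\beta'}t^{1+\beta'}$$
are a subsolution and a supersolution in $Q_r$. Indeed, at $t=0$ the term $t^{1+\beta'}$ prevents admissible functions from touching them from above and from below, respectively. Both functions are within $Cr^{1+2\beta}\le Cr^{5/2}$ of $u$.

Suppose $|u-\Pi|\le Ar^{5/2}$ in $Q_r$, where $\Pi$ is an admissible quadratic polynomial with $L\Pi=0$. Subtract $\Pi$, apply Lemma 11 with $\alpha=3/4$, and take the Taylor polynomial of $U$ at $0$. This gives another such polynomial $\tilde\Pi$ with
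$$|u-\tilde\Pi|\le C(A+1)\theta^{11/4}r^{5/2}+Cr^{5/2}\le A(\theta r)^{5/2}\quad\text{in }Q_{\theta r},$$
provided $\theta$ is small and then $A$ is large. By iteration there is a single such $\Pi$ with $|u-\Pi|\le C|(y,t)|^{5/2}$.

Finally, in $B_{d/2}(0,d)$,
$$a(\nabla u):D^2(u-\Pi)-\frac{H(\nabla u)-H(\nabla\Pi)}t=\frac{H(\nabla\Pi)}t-a(\nabla u):D^2\Pi .$$
Since $L\Pi=0$, the right side is $O(d^\beta)$ with gradient $O(d^{\beta-1})$. Interior Schauder estimates give $|D^2u-D^2\Pi|\le Cd^{1/2}$ and $[D^2u]_{1/2}\le C$ in $B_{d/4}(0,d)$. These bounds and the expansion hold uniformly over boundary points, so $u\in C^{2,1/2}$. $\square$

## 6. Proof of Theorem 1

Under either hypothesis, $u$ is an admissible $C^{2,1/2}$ solution with small gradient. Put $\alpha=1/2$. Near any boundary point, after a shear and a universal dilation, Lemma 10 gives
$$\|u\|_{C^{2,\alpha}(Q_4)}\le C\varepsilon,$$
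with $C$ independent of $\kappa$. Let $U$ be $u$ times a cutoff supported in $Q_4$ and equal to $1$ on $Q_3$.

**Tangential derivatives.** Take a cutoff $\chi$ supported in $Q_1$ and equal to $1$ on $Q_{1/2}$. For small $\theta\in\mathbb R^{n-1}$, put
$$\Psi_\theta(y,t)=(y+\theta\chi(y,t),t),\qquad\nabla_\theta=(D\Psi_\theta)^{-T}\nabla,$$
$$\mathcal F(\theta,V)=\Big(a(\nabla_\theta V):\nabla_\theta\nabla_\theta V-\sigma(\nabla_\theta V)\,T[G(\nabla_\theta V)]-bV,\ \ G(\nabla_\theta V)\big|_{t=0}\Big).$$
This is a smooth map from a neighborhood of $0$ in $\mathbb R^{n-1}\times C^{2,\alpha}$ to $C^\alpha\times C^{1,\alpha}$. It satisfies $\mathcal F(\theta,0)=0$, and $D_V\mathcal F(0,0)$ is the isomorphism of Lemma 9 with $M=1$.

By the implicit function theorem, on neighborhoods of universal size, the equation $\mathcal F(\theta,V)=F$ has a unique small solution $V=\mathcal S(\theta,F)$. The map $\mathcal S$ is smooth, with derivatives bounded independently of $\kappa$. Since $\mathcal S(\theta,0)=0$,
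$$\|D_\theta^k\mathcal S(\theta,F)\|_{2,\alpha}\le C_k\|F\| .$$

We have $\mathcal F(\theta,U\circ\Psi_\theta)=\mathcal F(0,U)$. Indeed, $\Psi_\theta$ preserves $t$ and $Q_1$, so both sides vanish in $Q_1$, including its base. Outside $Q_1$, $\Psi_\theta$ is the identity, and the boundary traces entering $T$ agree everywhere.

By uniqueness, $U\circ\Psi_\theta=\mathcal S(\theta,\mathcal F(0,U))$. On $Q_{1/2}$ the left side is $u(y+\theta,t)$. Hence
$$\|D_y^ku\|_{C^{2,\alpha}(Q_{1/2})}\le C_k\varepsilon.\tag{6.1}$$

If $h,f$ are analytic, so are $a,\sigma,g$. Hölder spaces are Banach algebras and $\nabla_\theta$ is rational in $\theta$. So $\mathcal F$, and therefore $\mathcal S$, extends holomorphically to complex neighborhoods whose size is independent of $\kappa$. Cauchy's estimates give (6.1) with $C_k=C^{k+1}k!$.

**Normal derivatives.** Let $\mathcal X^k$ be the algebra of functions on $Q_{1/2}$ whose derivatives $D_y^i\partial_t^j$ are bounded and continuous for all $i$ and all $j\le k$. By (6.1), $u\in\mathcal X^2$. Suppose $u\in\mathcal X^{k+1}$ for some $k\ge1$.

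Put $Z=G(\nabla u)\in\mathcal X^k$ and $z=Z/t=TZ\in\mathcal X^{k-1}$. Write $\sigma$ for $\sigma(\nabla u)$, and let $\sigma_0(y)<1$ be its boundary trace. Since $a^{nn}=1$, the equation gives $Z_t-\sigma z\in\mathcal X^k$. Also
$$\partial_t[(\sigma-\sigma_0)z]=\sigma_tz+(T\sigma)(Z_t-z)\in\mathcal X^{k-1}.$$
Thus $F:=tz_t+(1-\sigma_0)z$ belongs to $\mathcal X^k$. Since $z$ is bounded, solving this ODE gives
$$z=\int_0^1\lambda^{-\sigma_0}F(y,\lambda t)\,d\lambda,\qquad z_t=\int_0^1\lambda^{1-\sigma_0}F_t(y,\lambda t)\,d\lambda .$$
The second formula bounds $z_t$ in $\mathcal X^{k-1}$ independently of $\kappa$, because $1-\sigma_0\ge0$. So $z\in\mathcal X^k$. The equation then gives $u_{tt}\in\mathcal X^k$, that is, $u\in\mathcal X^{k+2}$. All these bounds are linear in $\varepsilon$.

Together with (I), this bounds every derivative of $u$ by $C_k\varepsilon$ on compact subsets of $Q_{3/5}$. The theorem follows, since $\phi=u(\cdot,0)$ and $w-x_n=-u(x',w)$ in $\overline\Omega$. $\square$

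## 7. Proofs of Theorem 4 and Corollary 3

**The curvature identity.** On $S$ we have $\nabla h=sf\,(\nu-X)$. Letting a point tend to $\partial\Omega$ in the equation gives
$$\Delta w=s\,D^2w(\nu-X,\nu).$$
Differentiating the condition $\nabla w\in S$ along the tangent vector $X$ gives $D^2w(\nu,X)=D^2w(X,X)$. On tangent vectors, $D^2w=f\,\mathrm{II}$. Combining these facts,
$$\operatorname{tr}\mathrm{II}+\mathrm{II}(X,X)=(1-s)\big(\mathrm{II}(X,X)-w_{\nu\nu}/f\big).$$
Theorem 1 now gives the estimate and the convergence in Theorem 4.

**A limit that is not minimal.** Let $n\ge3$ and $f(\nu)=1+\nu_1/2$. Choose a smooth function $\tilde f\ge1/2$ on $\mathbb R^n$ equal to $f(p/|p|)$ for $|p|\ge1/4$. Put
$$h_s(p)=\tfrac s2\big(|p|^2-\tilde f(p)^2\big),\qquad s\in[\tfrac12,1].$$
Then $s(p)\equiv s$ on $S$. For $s<1$, $h_s$ satisfies the sign and growth assumptions of [F].

Here $\nabla g(0)=-e_1/2$. After the shear, the horizontal block of $a(0)$ is therefore $I+\frac14e_1\otimes e_1$. So the admissible polynomial $\Pi=4y_1^2-5y_2^2$ satisfies $L\Pi=0$, whereas $\Delta_y\Pi=-2$.

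Let $\mathcal F_s$ be the map of §6 for $h_s$, and let $\chi$ be a cutoff equal to $1$ on $Q_2$. For a fixed small $\delta>0$, Lemma 9 and the inverse function theorem give small solutions of
$$\mathcal F_s(0,V_s)=\delta\,D_V\mathcal F_1(0,0)[\chi\Pi],\qquad s\in[\tfrac12,1].$$
They depend continuously on $s$ in $C^{2,\alpha}$, and $V_1=\delta\chi\Pi+O(\delta^2)$.

The right side vanishes in $Q_1$. So for $s<1$, $V_s$ is an admissible solution there, and it is smooth by §6. Undo the shear and the hodograph transform, and extend by zero. This gives classical solutions $w_s$ in a fixed ball which, after dilation, satisfy hypothesis 2 of Theorem 1.

As $s\to1$, the $w_s$ converge uniformly. Their free boundaries converge to the free boundary of the limit, which is the graph of $V_1(\cdot,0)$. Its mean curvature at $y=0$ is $\pm2\delta+O(\delta^2)\ne0$. $\square$

**Proof of Corollary 3.** By [CT, Theorem 1.1], near a regular point the free boundary is smooth and the function $w$ in (1.1) is smooth up to it. Also $|\nabla w|=1$ there. So $w$ is classical, and Theorem 1 applies at a small scale. This proves (a).

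For (b), we use [DS3, Theorem 2.5]. It states that $\varepsilon$-flatness at all free boundary points and scales in $B_1$, with $\varepsilon\le c(n)$, implies $\varepsilon/2$-flatness at all free boundary points and scales in $B_{\rho(n)}$.

Iterate it at each $x_0\in\partial\Omega\cap B_{1/2}$. Then $x_0$ is regular, with $|\nu(x_0)-e_n|\le C\varepsilon$, and
$$|w(x)-((x-x_0)\cdot\nu(x_0))_+|\le C\varepsilon|x-x_0| .$$
Interior estimates give $|\nabla w-e_n|\le C\varepsilon$ in $\Omega\cap B_{1/4}$. Now apply Theorem 1 under hypothesis 2, and Theorem 4 with $X=0$ and $1-s=(2+\gamma)/(2-\gamma)$. $\square$

## 8. Proof of Theorem 2

Let $\kappa=1-s$ be small. We construct a thin cone solution $w_0=|x|\psi(\theta)$ in $\mathbb R^3$, where $\theta$ is the latitude and $\psi$ is even. The equation becomes
$$\psi\,(\psi''-\psi'\tan\theta+2\psi)=\tfrac s2(\psi^2+\psi'^2-1).$$
Solve it with $\psi(0)=\delta\in(0,\frac1{10}]$ and $\psi'(0)=0$, for as long as $\psi>0$. At any critical point with $\psi<1$ we have $\psi''<0$. Hence $\psi'<0$ for $\theta>0$.

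The quantity $I=(1-\psi^2-\psi'^2)\psi^{-s}$ satisfies
$$\frac{dI}{d\psi}=2\big(\psi+|\psi'|\tan\theta\big)\psi^{-s}.\tag{8.1}$$
So $I$ decreases in $\theta$, starting from $(1-\delta^2)\delta^{-s}$. It follows that
$$\psi'^2\ge1-(\psi/\delta)^s\ge1-(\psi/\delta)^{1/2}.$$
Integrating gives $\theta\le3\delta$ throughout.

Let $\mathcal A$ be the set of $\delta$ for which $I$ becomes negative. It is relatively open. If $\delta\notin\mathcal A$, then $|\psi'|\le1$, so $\psi$ reaches $0$ at some $\theta_0\le3\delta$, and $I$ has a limit $I_\infty\ge0$. Let $\mathcal B$ be the set of $\delta\notin\mathcal A$ with $I_\infty>0$.

While $I\ge0$, the right side of (8.1) is at most $C\delta\psi^{-s}$. This is integrable at $\psi=0$, so $\mathcal B$ is open. The total decrease of $I$ in this range is at most $C\delta^{1+\kappa}/\kappa$, so $\mathcal B$ contains all $\delta\le c\sqrt\kappa$.

Conversely, let $\delta\notin\mathcal A$. Where $\psi\le\delta/2$, we have $\theta\ge\delta/2$ and $|\psi'|\ge1/2$. So $I$ decreases by at least $c\delta^{1+\kappa}/\kappa$. This cannot exceed $\delta^{\kappa-1}$, and therefore $\delta\le C\sqrt\kappa$. In particular, $\frac1{10}\in\mathcal A$.

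By connectedness, some $\delta\le C\sqrt\kappa$ lies in neither set. For it $I_\infty=0$, so (8.1) gives $I=O(\psi^\kappa)$ and $\psi'^2=1+O(\psi)$.

Extend $w_0$ by zero outside $\{|\theta|<\theta_0\}$. Away from the vertex, $w_0=d+O(d^2)$, where $d$ is the distance to the zero set. So the free boundary condition holds there.

At the vertex, touching by a test function would give, by homogeneity, either $w_0\ge(x\cdot\nu)_+$ or $w_0\le(x\cdot\nu)_+$ for some unit vector $\nu$. The first is impossible because $w_0\le\delta|x|$. The second is impossible because $w_0$ is even and nonzero. The same reasoning applies to $w_0(x_1,x_2,x_n)$ in $\mathbb R^n$.

In $B_1$ we have $w_0\le\delta$, and its support lies in $\{|x_n|\le3\delta\}$. Therefore
$$w=w_0(x_1,x_2,x_n)+(x_n-4\delta)_+$$
is a sum of two solutions with disjoint supports, and hence a solution. It satisfies (1.2) with $\varepsilon=4\delta\le C\sqrt{1-s}$, and its free boundary is singular at $0$. $\square$
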